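# The analytic Baire property from a single entire curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teyssier proved that in the space ℂ{z} of convergent power series, which is not a Baire space, a countable union of proper analytic sets has empty interior. We reduce this theorem, in its full generality, to the fact that a nonzero holomorphic function of one variable has isolated zeros. The proof uses neither Baire's theorem nor an identity theorem in infinite dimension.

## 1. Introduction

### Setting

Let $z=(z_1,\dots,z_m)$ with $m\ge1$. Give $\mathbb C\{z\}$ the topology defined by any nonempty family of norms
$$\|f\|_a=\sum_\nu a_\nu|f_\nu|,\qquad a_\nu>0,\quad a_\nu^{1/|\nu|}\to0 .$$
More generally, let $E$ be any Hausdorff complex locally convex space with the following property.

**(H)** Some Banach space $V$ has a continuous linear map into $E$ with dense image.

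After dividing by the kernel, we regard $V$ as a subspace of $E$. For $\mathbb C\{z\}$, take $V=\ell^1$, the series with summable coefficients. Indeed $\|f\|_a\le(\sup_\nu a_\nu)\|f\|_{\ell^1}$, and every germ is the limit of its Taylor polynomials. The same $V$ works for the inductive topology.

We use the definitions of [T]. A map between Hausdorff locally convex spaces is *analytic* if, at each point, it is the sum of a series of continuous homogeneous polynomials. For each continuous seminorm of the target, the series must converge uniformly near that point.

An *analytic subset* of an open set $U\subset E$ is a relatively closed set which, near each of its points, is the common zero set of an arbitrary family of analytic maps. Composing with continuous linear forms, we may take these equations to be scalar.

For us, an analytic subset is *proper* if it contains no connected component of $U$. For connected $U$, every set that is proper in the sense of [T, Definition 4.1] has this property. For disconnected $U$, properness must be required on each component, since otherwise the set itself could have interior points.

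**Theorem 1** ([T, Theorem A]). *If $E$ satisfies (H), and in particular if $E=\mathbb C\{z\}$, then a countable union of proper analytic subsets of $E$ has empty interior.*

Teyssier also states this for an *analytic space modelled on $E$*, meaning a topological space $X$ with a continuous surjection $\Psi:U\to X$ from an open set $U\subset E$. A closed subset of $X$ is proper analytic when its preimage is.

**Theorem 2** ([T, Theorem 4.4]). *Under (H), the same conclusion holds in every open subset of $E$ and in every analytic space modelled on $E$.*

### Previous work

Genzmer and Teyssier [GT] proved that $\mathbb C\{z\}$ is not a countable union of analytic images of finite-dimensional domains. They applied Baire's theorem in a Banach subspace, a method also used in [CS, §4].

Theorems 1 and 2 are due to Teyssier, and his proof [T, §§4.1–4.2] is the simplest I know of. It has three steps:

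1. Baire's theorem gives one of the sets an interior point in a translate of $V$, for the Banach topology.
2. The identity theorem on $V$, together with density, makes the local equations of that set vanish.
3. A separate characterization of properness, proved with the identity theorem on $E$, gives a contradiction.

### What is new

We pick one point outside each analytic set and write down an entire curve through all these points. Each set then excludes only countably many values of the parameter.

This removes the category argument, both infinite-dimensional identity theorems and, for Theorem 1, the characterization of properness. What remains is Weierstrass's convergence theorem, the isolation of zeros in one variable, and the uncountability of a disc. The conclusion is also stronger: in $\mathbb C\{z\}$, one fixed curve works for all analytic sets at once (Corollary 3).

Interpolation by Banach-valued holomorphic functions is classical [AGS, G]. Dense holomorphic curves in function spaces go back to Birkhoff's universal function [B]; see also [K]. The counting imitates the familiar proof, using the curve $(1,t,\dots,t^{d-1})$, that $\mathbb C^d$ is not a countable union of linear hyperplanes. To my knowledge, this proof of Teyssier's theorem is new.

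Section 2 is the whole proof of Theorem 1, and Section 3 proves Theorem 2. Sections 4 and 5 are complements on Theorems B and C of [T], and are not needed for the main theorem. No result of [T] is used anywhere.

## 2. Proof of Theorem 1

A *holomorphic curve* is a complex-differentiable map of one complex variable.

**Lemma A.** *Let $\Omega$ be an analytic subset of $U$, and let $\gamma:D\to U$ be a holomorphic curve on a connected open set $D\subset\mathbb C$. Then $\gamma^{-1}(\Omega)$ is countable or equal to $D$.*

*Proof.* If $\varphi$ is a scalar equation of $\Omega$, then $\varphi\circ\gamma$ is holomorphic where defined. This holds for continuous polynomials by the product rule, and passes to locally uniform limits.

Let $T$ be the set of accumulation points of $\gamma^{-1}(\Omega)$ in $D$. It is closed in $D$ and contained in $\gamma^{-1}(\Omega)$. Given $t\in T$, take a disc about $t$ that $\gamma$ maps into the domain of the equations of $\Omega$ at $\gamma(t)$. Each $\varphi\circ\gamma$ has a non-isolated zero at $t$, so it vanishes on this disc. Thus $T$ is also open, and is therefore empty or equal to $D$. ∎

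**Lemma B.** *For every sequence $v_0,v_1,\dots$ in a Banach space $V$, there is a holomorphic curve $\gamma:\mathbb C\to V$ with $\gamma(n)=v_n$ for all $n\ge0$.*

*Proof.* The entire function $s(t)=\sin(\pi t)/(\pi t)$ equals $1$ at $0$ and vanishes at the other integers. Choose integers $k_n\ge2$ with $\|v_n\|\le2^{k_n-n}$, and put
$$\gamma(t)=\sum_{n\ge0}s(t-n)^{k_n}\,v_n. \tag{1}$$
On any bounded set we have $|s(t-n)|=|\sin\pi t|/(\pi|t-n|)\le\frac12$ for large $n$. The $n$-th term then has norm at most $2^{-n}$. So the series converges locally uniformly, $\gamma$ is holomorphic, and $\gamma(n)=v_n$. ∎

*Proof of Theorem 1.* Let $\Omega_1,\Omega_2,\dots$ be analytic subsets different from $E$, and let $W\subset E$ be open and nonempty. Since $V$ is dense and each $\Omega_n$ is closed, we can choose
$$v_0\in V\cap W,\qquad v_n\in V\setminus\Omega_n\quad(n\ge1).$$
Let $\gamma$ be the curve (1). Since $\gamma(n)\notin\Omega_n$, Lemma A shows that each $\gamma^{-1}(\Omega_n)$ is countable. But $\gamma^{-1}(W)$ contains a disc about $0$, which is uncountable. Hence some $\gamma(t)$ lies in $W$ and in no $\Omega_n$. ∎

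## 3. Proof of Theorem 2

The same curve works, because it stays in a prescribed ball for real $t$.

Let $\Omega_1,\Omega_2,\dots$ be proper analytic subsets of $U$. We first note that each has empty interior. Suppose a convex open set $B\subset U$ contains an interior point $x$ of $\Omega_n$. Lemma A, applied to the intersections of $B$ with complex lines through $x$, gives $B\subset\Omega_n$. So the interior of $\Omega_n$ is closed in $U$. It is therefore a union of components, and hence empty.

Every nonempty open subset of $U$ contains a ball $B=\{x:p(x-f)<1\}$, where $p$ is a continuous seminorm. Choose $v_n\in V$ with $f+v_n\in B\setminus\Omega_n$, put $v_0=0$, and form the curve (1).

Euler's expansion of $\pi^2/\sin^2\pi t$ says that $\sum_{n\in\mathbb Z}s(t-n)^2=1$. For real $t$ it follows that $|s(t-n)|\le1$, and
$$p(\gamma(t))\le\sum_{n\ge0}s(t-n)^2\,p(v_n)<1 .$$
Thus $\mathbb R$ lies in a single component $D$ of the open set $\{t:f+\gamma(t)\in B\}$. Since $f+\gamma(n)\notin\Omega_n$, Lemma A shows that $f+\gamma(t)\in B\setminus\bigcup_n\Omega_n$ for all but countably many $t\in D$. This proves the statement for $U$.

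If countably many proper analytic subsets of $X$ covered a nonempty open set $W$, their preimages would cover the nonempty open set $\Psi^{-1}(W)\subset U$. We have just excluded this. ∎

## 4. Complement: a universal curve, and Theorem B

Following [T], call a set *analytically meager* if it is contained in a countable union of proper analytic subsets of $\mathbb C\{z\}$.

**Corollary 3.** *There is an entire curve $\gamma:\mathbb C\to\mathbb C\{z\}$ with dense image such that each analytically meager set contains $\gamma(t)$ for only countably many $t$.*

*Proof.* In Lemma B, let $(v_n)$ list the polynomials with coefficients in $\mathbb Q(i)$. The image of $\gamma$ is dense, so it lies in no proper closed subset. Apply Lemma A. ∎

Theorem B of [T] states that the image of an analytic map defined on an open subset of a space of at most countable dimension is analytically meager. The curve of Corollary 3 shows that this fails if the definitions are read literally. The sets constructed in [T, Proposition 4.9] are analytic only in small open subsets.

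Call a set *thin* if it is a proper analytic subset of some open subset of $\mathbb C\{z\}$. We show that Theorems A and B both hold for thin sets, again without Baire's theorem. They can therefore still be used together as intended. Let $e_1,e_2,\dots$ list the monomials in $z$.

**Proposition 4.** *Let $\lambda$ be an analytic map into $\mathbb C\{z\}$ from an open subset of a space of at most countable dimension. Its image is covered by countably many thin sets.*

*Proof.* Taking countably many slices, we may assume that the source is open in $\mathbb C^d$. Project onto the first $d+1$ coefficients. This projection is linear, continuous and open. So it suffices to cover the image of any holomorphic map $g:M\to\mathbb C^{d+1}$, where $M$ is a second countable manifold of dimension at most $d$, by countably many locally closed submanifolds of dimension at most $d$.

We induct on $\dim M$, stratifying by rank as in [GT]. We may assume that $M$ is a ball and $g$ is nonconstant. Let $u$ be a minor of $dg$ of the largest size for which $u\not\equiv0$. On $\{u\ne0\}$ the constant rank theorem applies. Since $u$ has finite order at each point, $\{u=0\}$ is covered by the countably many smooth hypersurfaces $\{\partial^\nu u=0,\ d(\partial^\nu u)\ne0\}$. The induction hypothesis applies to these. ∎

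**Proposition 5.** *For $S\subset\{2,3,\dots\}$ put*
$$g_S=\sum_{j\ge1}\Big(\sum_{n\in S}3^{-n^j}\Big)e_j .$$
*A thin set $Z$ contains $g_S$ for only countably many $S$. Consequently, a countable union of thin sets has empty interior.*

*Proof.* We separate the scales of the variables, in the spirit of Kronecker's substitution. The $g_S$ form a bounded subset of $\ell^1$. If $S$ and $S'$ first differ at $n$, then $h=g_{S'}-g_S=\sum h_je_j$ satisfies, by comparison with geometric series,
$$|h_j|\ge\tfrac12\,3^{-n^j},\qquad \sum_{i\ge j}|h_i|\le3\cdot3^{-n^j}. \tag{2}$$

We claim that for each nonzero $\psi\in\mathbb C\{x_1,\dots,x_d\}$ there is a constant $C$ such that, for all such $h$ with $n$ large,
$$|\psi(h_1,\dots,h_d)|\ge3^{-Cn^d}. \tag{3}$$
This is clear for $d=0$. For $d\ge1$, write $\psi=x_d^k\chi$ with $\chi|_{x_d=0}\not\equiv0$. Induction and (2) give
$$|\chi(h_1,\dots,h_d)|\ge3^{-C'n^{d-1}}-O(3^{-n^d}).$$
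The lower bound for $|h_d|$ now gives (3).

Suppose that $g_S\in Z$. By §3, $Z$ has empty interior, so one of its scalar equations $\varphi$ is not identically zero on a convex open neighbourhood of $g_S$. Polynomials are dense. Hence, for some $d$, the function $\psi(x)=\varphi(g_S+\sum_{j\le d}x_je_j)$ is not identically zero on its convex domain, and so has nonzero germ at $0$.

By Cauchy's estimate on lines, $\varphi$ is Lipschitz near $g_S$ in $\ell^1$. So (2) and (3) give, for large $n$,
$$|\varphi(g_{S'})|\ge3^{-Cn^d}-O(3^{-n^{d+1}})>0 .$$
Thus $S$ is isolated in $\{S':g_{S'}\in Z\}$ for the product topology. A discrete subset of the Cantor space is countable, which proves the first assertion.

Finally, a nonempty open set contains all the points $f+\varepsilon g_S$, for suitable $f$ and $\varepsilon>0$. Given thin sets $Z_1,Z_2,\dots$, apply the first assertion to the sets $(Z_i-f)/\varepsilon$. Only countably many $S$ are excluded. ∎

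## 5. Complement: Theorem C

Theorem C of [T] is proved there using Gamma-function estimates for iterated derivatives. One inequality on monomials suffices.

The *factorial topology* is defined by the norms $\sum|f_\nu|(\nu!)^{-\beta}$ for $\beta>0$. Since $\nu!\le|\nu|!\le m^{|\nu|}\nu!$, it is also defined by the norms
$$|f|_\beta=\sum_\nu|f_\nu|\,(|\nu|!)^{-\beta},\qquad\beta>0 .$$
We use the same norms in the variables $(z,t)$. For vectors, we add the norms of the components.

**Proposition 6** ([T, Theorem C]). *The map sending a vector field $X\in\mathbb C\{z\}^m$ to its flow $\Phi_X\in\mathbb C\{z,t\}^m$ is analytic for the factorial topologies.*

*Proof.* Let vector fields act as derivations, componentwise. Taylor's formula in $t$ gives the Lie series
$$\Phi_X=z+\sum_{k\ge1}L_k(X,\dots,X),\qquad L_k(X_1,\dots,X_k)=\frac{t^k}{k!}\,X_k\cdots X_1z .$$
Put $C=\sup_Ne^N(N!)^{-\beta}<\infty$. We claim that
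$$|L_k(X_1,\dots,X_k)|_{3\beta}\le C\,(k!)^{-\beta}\prod_i|X_i|_\beta. \tag{4}$$

These are weighted $\ell^1$ norms, so it suffices to treat monomial fields $X_i=z^{\nu_i}\partial/\partial z_{l_i}$. Put $N=1+\sum_i|\nu_i|$. Each differentiation multiplies the coefficient by at most $N$. Hence $L_k(X_1,\dots,X_k)$, if nonzero, is a single monomial in one component. Its total degree in $(z,t)$ is $N$, so $k\le N$, and its coefficient is at most $N^k/k!\le e^N$. Now (4) follows from $N!\ge k!$ and $N!\ge\prod_i|\nu_i|!$.

Expand $\Phi_{X+H}-z$ by multilinearity. By (4), the norms $|\cdot|_{3\beta}$ of the resulting terms add up to at most
$$C\sum_{k\ge1}(k!)^{-\beta}\big(|X|_\beta+|H|_\beta\big)^k<\infty .$$
Grouping the terms by their degree in $H$ gives $\Phi_{X+H}=\sum_pP_p(H)$, with $P_p$ continuous and homogeneous of degree $p$. This series converges in $|\cdot|_{3\beta}$ uniformly for $|H|_\beta\le1$.

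Finally, $P_p(H)$ is a convergent germ. It is the coefficient of $u^p$ in $\Phi_{X+uH}$, which is holomorphic in $(u,z,t)$ near $0$ by holomorphic dependence of solutions on parameters. ∎
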